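\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\room}{\operatorname{room}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}

\title{On rich lines in grids over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{BC}, Borenstein and Croot proved the following result, which detects the sum-product phenomenon using very few lines. Throughout, a \emph{line} is the graph of a map $x\mapsto\lambda x+\mu$ with $\lambda\ne0$. It is \emph{$k$-rich} if it contains at least $k$ points of the grid $A\times A$.

\begin{theorem}
For each $\eps>0$ there is $\delta>0$ such that, if $A\subset\mathbb R$ has large size $n$, one cannot find $n^\eps$ slopes each carried by $n^\eps$ lines that are $n^{1-\delta}$-rich.
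\end{theorem}

Behind this lies Solymosi's question of how many rich lines can be in general position, meaning no two parallel and no three concurrent. Amirkhanyan, Bush, Croot and Pryby \cite{ABCP} showed that the answer over the reals is $n^{o(1)}$. Murphy \cite{M} made this quantitative and carried it to prime fields, where his theorem gives the following.

\begin{theorem}
Let $A\subset\F_p$ have large size $n\le p^{1-\eps}$, and let $\delta=\exp(-C/\eps)$. Every set $\mathcal L$ of $n^{1-\delta}$-rich lines contains $n^{-\eps}|\mathcal L|$ lines that are all parallel or all concurrent.
\end{theorem}

For fixed $\alpha\in(0,1)$, Murphy deduced the upper bound, and constructed examples attaining the lower bound, in
\[
\exp\Big(c_\alpha\sqrt{\tfrac{\log n}{\log\log n}}\Big)\ \le\ \#\{\alpha n\text{-rich lines in general position}\}\ \le\ \exp\Big(C_\alpha\tfrac{\log n}{\log\log n}\Big).
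\]
The exponential in Theorem 2 comes from composing rich lines until an approximate group appears. Doing this $J$ times multiplies $\delta$ by $2^J$, and still leaves a loss of $n^{1/J}$. The same exponential occurs in Shkredov's quantitative form \cite{Sh} of Bourgain's asymmetric sum-product theorem \cite{B05}.

We break this barrier in the whole range of Theorem 2. For small grids we replace the exponential by a polynomial.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ with the following property. Let $0<\eps\le1/2$, let $A\subset\F_p$ have size $n$, and suppose that either
\medskip

{\rm(i)} $n\le p^{\eps^C}$ and $\delta=\eps^C$; or

{\rm(ii)} $n\le p^{1-\eps}$ and $\delta=\exp(-C\eps^{-1+c})$.
\medskip

\noindent If $\log n\ge1/\delta$, then every set $\mathcal L$ of $n^{1-\delta}$-rich lines contains at least $n^{-\eps}|\mathcal L|$ lines that are all parallel or all concurrent.
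\end{theorem}

\begin{corollary}
There is an absolute $c>0$ such that, for fixed $\alpha,\theta\in(0,1)$ and large $n$, the number of $\alpha n$-rich lines in general position in an $n\times n$ grid over $\F_p$ is at most
\[
\exp\big((\log n)^{1-c\theta}\big)\quad\text{if }\log n\le(\log p)^{1-\theta},
\]
\[
\exp\big(\log n/(\log\log n)^{1+c}\big)\quad\text{if }n\le p^{1-\theta}.
\]
\end{corollary}

To see this, take $\eps=(\log n)^{-\theta/2C}$ in (i) and $\eps=(\log\log n)^{-1-c}$ in (ii). In both cases $\delta\log n\to\infty$, so there are at most $2n^\eps$ lines. Murphy's examples show that the first bound has the right shape, and that (i) is best possible apart from the value of $C$.

\subsection{Remarks}

Theorem \ref{main} also improves the asymmetric sum-product theorem for arbitrary sets. If $B\subset\F_p$ and $\Lambda\subset\F_p^*$ have at least $n^\eps$ elements, then $|A+B|+|\Lambda A|\ge n^{1+\delta}$ under (i) or (ii), after enlarging $C$. Apply the theorem to the lines $y=\lambda(x-b)$ and the set $(A+B)\cup\Lambda A$.

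The proof uses entropy. The rich translations give a random variable $X$ which is close, in Ruzsa distance, to many of its dilates. The slopes satisfy a short linear relation. Reducing the $q$-th power of that relation modulo several primes $q$, we find that $X$ is also unexpectedly close to its dilates by very large integers. This lets us lower the doubling of $X$, and then its distance from its dilates by the slopes, until a known sum-product estimate is violated.

We do not obtain a polynomial bound when $n$ is, say, $p^{1/2}$, because the last step for (i) needs room to enlarge $X$. Our constants are very poor.

\section{Proof of the main theorem}

All implied constants are absolute, and unnumbered constants $C,c$ may change from line to line. By enlarging $C$ we may assume that $\eps$ is small, and hence that $p$ is large. We first reduce Theorem \ref{main} to the form considered by Borenstein and Croot.

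\begin{theorem}\label{parallel}
Under the hypotheses of Theorem \ref{main}, with possibly different $C$ and $c$, one cannot find $n^\eps$ slopes each carried by $n^\eps$ lines that are $n^{1-\delta}$-rich.
\end{theorem}

Suppose $\mathcal L$ violates Theorem \ref{main}. Put $\alpha=n^{-\delta}\le1/e$ and $A_\ell=\{x\in A:\ell(x)\in A\}$. For independent uniform $\ell,\ell_1,\ell_2\in\mathcal L$, Cauchy--Schwarz gives
\[
\E|\ell_1(A_\ell)\cap\ell_2(A_\ell)|\ \ge\ n^{-1}\big(\E|A_\ell\cap A_{\ell_1}|\big)^2\ \ge\ \alpha^4n .
\]
Let $g=\ell_1^{-1}\ell_2$. Each point of the first intersection gives an $x$ with $x,g(x)\in A_\ell$, and so a grid point on $\ell g\ell^{-1}$. Hence, with probability at least $\alpha^4/4$, the map $g$ is such that $\ell g\ell^{-1}$ is $\alpha^4n/2$-rich for a proportion $\alpha^4/4$ of the $\ell$.

The slope of $g$ takes each value with probability at most $n^{-\eps}$. If the slope is not $1$, and $x_0$ is the fixed point of $g$, then $\ell g\ell^{-1}$ is parallel to $g$ and fixes $\ell(x_0)$. This point also takes each value with probability at most $n^{-\eps}$. We obtain $n^{\eps/2}$ slopes, each carried by $n^{\eps/2}$ lines that are $n^{1-5\delta}$-rich. So it suffices to prove Theorem \ref{parallel}.

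\subsection{Producing new distributions from old ones}

A \emph{family} is a random probability measure on $\F_p$ whose law is invariant under $x\mapsto-x$. We regard it as a random variable $X$ together with a revealed label specifying its distribution. We write $\HH(X)$ for the Shannon entropy given the label. Each occurrence of a family in a formula is an independent copy.

A random variable $U$ gives a family $\widetilde U$, by attaching a revealed random sign. Translating the measures changes none of the quantities below, so we ignore translations. Families form a compact space on which these quantities are continuous, so the minimizers we use exist.

Besides dilates $\lambda X$ and sums $X+Y$, we form the \emph{meet} $X\wedge Y$, which is $X$ with $X-Y$ also revealed. By symmetry one could equally reveal $X+Y$. Sum and meet are commutative and associative, and
\begin{equation}\label{mod}
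\HH(X+Y)+\HH(X\wedge Y)=\HH(X)+\HH(Y).
\end{equation}
Put $\rho(X|Y)=\HH(X+Y)-\HH(Y)\ge0$. Then
\begin{equation}\label{rules}
\begin{gathered}
\rho(X|Y+Y')\le\rho(X|Y),\qquad \rho(X\wedge X'|Y)\le\rho(X|Y),\\
\rho(X+X'|Y)\le\rho(X|Y)+\rho(X'|Y),\qquad \rho(X|Z)\le\rho(X|Y)+\rho(Y|Z),\\
\rho(X|Y\wedge Y')\le\rho(X|Y)+\rho(X|Y').
\end{gathered}
\end{equation}
The first is the Kaimanovich--Vershik inequality, which implies the third and fourth. The second holds because conditioning lowers entropy. For the last, use \eqref{mod} and the fact that revealing $Y-Y'$ and $X+Y$ is the same as revealing $X+Y$ and $X+Y'$.

The Ruzsa distance $\dd(X,Y)=\frac12(\rho(X|Y)+\rho(Y|X))$ therefore satisfies the triangle inequality. Also $|\HH(X)-\HH(Y)|\le2\dd(X,Y)$. If $Y'$ is a sum $Y+Z$, or is obtained from $Y$ by revealing more (as $Y\wedge Z$ is), then
\begin{equation}\label{move}
\dd(X,Y')\le\dd(X,Y)+\tfrac12|\HH(Y')-\HH(Y)|.
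\end{equation}
We make constant use of the fibring inequality of \cite{GGMT},
\begin{equation}\label{fib}
\dd(X+Y,X'+Y')+\dd(X\wedge Y,X'\wedge Y')\le\dd(X,X')+\dd(Y,Y').
\end{equation}
By \eqref{mod}, it says only that revealing $X-Y$ and $X'-Y'$ tells us at least as much about $X+X'$ as revealing their sum.

The \emph{cost} of $\lambda\in\F_p^*$ is $\|\lambda\|_X=\dd(X,\lambda X)$, and $\|1\|_X$ is the \emph{doubling} of $X$. Costs are unchanged by dilating $X$ or inverting $\lambda$, and
\[
\|\lambda\mu\|_X\le\|\lambda\|_X+\|\mu\|_X,\qquad \|\lambda\|_X\le\HH(X),\qquad \|\lambda\|_Y\le\|\lambda\|_X+2\dd(X,Y).
\]
In particular $\|1\|_X\le2\|\lambda\|_X$.

\begin{lemma}\label{root}
Let $Y$ be a family, let $K$ be a power of two, and let $\mu_1,\dots,\mu_t\in\F_p^*$. One can choose a family $Z$ at random so that, for all $\lambda$, $i$ and $X$,
\[
\E\HH(Z)=\HH(Y),\qquad \E\|\lambda\|_Z\le\|\lambda\|_Y,\qquad \E\|\mu_i\|_Z\le\|1\|_Y+\|\mu_i^K\|_Y/K,
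\]
\[
\E\,\dd(X,Z)\le\dd(X,Y)+\sum_i\sum_{2^j<K}\|\mu_i^{2^j}\|_Y .
\]
Every outcome satisfies $\HH(Z)\le K^t\HH(Y)$ and $\|\lambda\|_Z\le K^t\|\lambda\|_Y$.
\end{lemma}

\begin{proof}
Let $Y'$ be $Y+\mu Y$ or $Y\wedge\mu Y$, each with probability $1/2$. Then $\HH(Y')=\HH(Y)\pm\|\mu\|_Y$, and \eqref{fib} gives $\E\|\lambda\|_{Y'}\le\|\lambda\|_Y$. Applying \eqref{fib} to the pairs $(Y,\mu Y)$ and $(\mu^2Y,\mu Y)$ gives
\[
\E\|\mu\|_{Y'}\le\tfrac12(\|\mu^2\|_Y+\|1\|_Y).
\]
For each $i$ in turn, take this step with $\mu=\mu_i^{K/2},\mu_i^{K/4},\dots,\mu_i$, and use \eqref{move}.
\end{proof}

Our only sum-product input is Bourgain's estimate \cite[Theorem C]{B09}. If $B\subset\F_p$, $\Lambda\subset\F_p^*$ and $|\Lambda|\le|B|$, then the additive energies satisfy
\[
\sum_{\lambda\in\Lambda}E(B,\lambda B)\ll\min(|\Lambda|,p/|B|)^{-c}|B|^3|\Lambda|.
\]
Write $\room(X)=\min(\HH(X),\log p-\HH(X))$.

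\begin{lemma}\label{sp}
If $\|\lambda\|_X\le d$ for all $\lambda\in\Lambda$, then
\[
\min(\log|\Lambda|,\room(X))\ll d+\log(2+\HH(X)).
\]
\end{lemma}

\begin{proof}
Call the right side $d'$. Reveal the dyadic range containing the probability of the value taken by $X$. This is a nonnegative integer of mean $O(\HH(X))$, so it has entropy $O(d')$. By \eqref{move} and averaging, some resulting distribution $U$ has $\dd(X,\widetilde U)\ll d'$.

The point masses of $U$ agree within a factor $2$ on its support $B$, and $\log|B|=\HH(X)+O(d')$. For $\lambda\in\Lambda$, the entropy of $U-\lambda U$ is at most $\log|B|+O(d')$. Collision entropy is at most Shannon entropy, so $E(B,\lambda B)\ge e^{-O(d')}|B|^3$. Apply Bourgain's estimate to a subset of $\Lambda$ of size $\min(|\Lambda|,|B|)$.
\end{proof}

\subsection{Passing to a family with usable properties}

We need three definitions. Let $\Lambda\subset\F_p^*$ be nonempty.
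\medskip

$\bullet$ $X$ is \emph{$(d,\tau)$-adapted} to $\Lambda$ if there is a nonempty $G\subset\F_p^*$ with $\|g\|_X\le d$ for all $g\in G$, and $|G\cap\lambda G|\ge e^{-\tau}|G|$ for all $\lambda\in\Lambda$. Then $1$ and all elements of $\Lambda$ have cost at most $2d$.

$\bullet$ A \emph{$\tau$-part} of $\Lambda$ is a subset of a dilate of $\Lambda$, of size at least $e^{-\tau}|\Lambda|$.

$\bullet$ $\Lambda$ is \emph{$m$-dependent} if, for every $\Lambda'\subset\Lambda$, the equation $z_1+\dots+z_m=z_{m+1}+\dots+z_{2m}$ has at least $|\Lambda'|^{2m}n^{-\eps m/10}$ solutions in $\Lambda'$. This property passes to parts.

\begin{lemma}\label{restrict}
Let $T_0,\dots,T_a$ be actions of $\F_p^*$ on a set $\Omega$, with $T_0$ free. Let $Y_\omega$ be families with $Y_{T_j^\lambda\omega}=\lambda^{2^j}Y_\omega$, and let $\mathcal G\subset\Omega$ be finite and nonempty. Suppose that each $\lambda\in\Lambda$ has a set $\mathcal A_\lambda\subset\mathcal G$ with
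\[
|\mathcal A_\lambda|\ge e^{-\tau}|\mathcal G|,\qquad T_j^\lambda\mathcal A_\lambda\subset\mathcal G\ \ (j\le a),\qquad \dd(Y_\omega,Y_{\omega'})\le\eta\ \ (\omega,\omega'\in\mathcal A_\lambda).
\]
Then, for some $\omega\in\bigcup\mathcal A_\lambda$, the family $Y_\omega$ is $(12\eta,\tau+2)$-adapted to an $((a+3)\tau+2)$-part $\Lambda'$ of $\Lambda$. Moreover $\|\lambda^{2^j}\|_{Y_\omega}\le2\eta$ for $\lambda\in\Lambda'$ and $j\le a$.
\end{lemma}

\begin{proof}
By averaging there are $\omega,\omega_0,\dots,\omega_a\in\mathcal G$ such that the set $\Lambda_1$ of $\lambda$ with $\omega\in\mathcal A_\lambda$ and $\omega_j\in T_j^\lambda\mathcal A_\lambda$ for all $j$ has density at least $e^{-(a+2)\tau}$. For $\lambda\in\Lambda_1$, the family $\lambda^{2^j}Y_\omega$ is within $\eta$ of $Y_{\omega_j}$. Fixing $\lambda_0\in\Lambda_1$, we get $\|(\lambda/\lambda_0)^{2^j}\|_{Y_\omega}\le2\eta$.

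Let $\mathcal H$ be the union of the sets $\mathcal A_\lambda$ and $T_0^{\lambda/\lambda_0}\mathcal A_\lambda$, for $\lambda\in\Lambda_1$. Its families are within $3\eta$ of $Y_\omega$. Since $|\mathcal H|\le2|\mathcal G|$, we have $|\mathcal H\cap T_0^{\lambda/\lambda_0}\mathcal H|\ge e^{-\tau}|\mathcal H|/2$.

On average over $\Lambda_1$, the same inequality holds for the intersection of $\mathcal H$ with some $T_0$-orbit. Write this intersection as $\{T_0^g\omega':g\in G\}$ with $\omega'\in\mathcal H$. Then $\|g\|_{Y_\omega}\le12\eta$ on $G$, and a proportion $e^{-\tau}/4$ of $\Lambda_1$ has $|G\cap(\lambda/\lambda_0)G|\ge e^{-\tau}|G|/4$.
\end{proof}

\begin{lemma}\label{start}
There is an absolute $C_0$ with the following property. Let $k\ge\eps^{-10}$ be an integer, let $C_0\le L\le1/\eps$, and let either
\medskip

{\rm(a)} $m=\lceil80/\eps\rceil$ and $W=28$; or

{\rm(b)} $C_0/(\eps L)\le m\le1/\eps$ and $W=84m$.
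\medskip

\noindent Suppose that $n\le p^{1-\eps}$, that $1/\log n\le\delta\le k^{-2}W^{-C_0L\log(1/\eps)}$, and that the lines forbidden by Theorem \ref{parallel} exist. Then some family $X$ is $(d,\tau)$-adapted to an $m$-dependent set $\Lambda$, where $d>0$ and
\[
\tau\ll\frac{\log n}k,\quad |\Lambda|\ge e^{-\tau}n^\eps,\quad \room(X)\gg Ld,\quad \frac\eps4\log n\le\room(X)\le\HH(X)\le2\log n .
\]
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the set of slopes, and keep exactly $\lceil n^\eps\rceil$ lines of each. Put $\sigma_0=\delta\log n\ge1$. Let $\ell$ be a uniformly chosen line, inverted with probability $1/2$. Repeatedly delete from $A$ any $x$ with $\Pr(\ell(x)\in A)<e^{-\sigma_0}/2$. Each deletion lowers $\sum_{x\in A}\Pr(\ell(x)\in A)$ by less than $e^{-\sigma_0}$, so a nonempty set survives. Call it $A$ again. Now
\begin{equation}\label{deg}
\Pr(\ell(x)\in A)\ge e^{-2\sigma_0}\qquad(x\in A).
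\end{equation}

\emph{Rich translations.} Put $\phi(u)=|A\cap(A+u)|/|A|$ and $P(\sigma)=\{u:\phi(u)\ge e^{-\sigma}\}$, so that $|P(\sigma)|\le e^\sigma n$. The function $\phi$ is the Fourier transform of a probability measure. By H\"older's inequality, independent copies of any random variable $u$ satisfy
\begin{equation}\label{pos}
\E\,\phi\Big(\sum_{i\le j}(u_i-u_i')\Big)\ge(\E\,\phi(u))^{2j}.
\end{equation}
By \eqref{deg}, one class of parallel maps $\lambda x+b$ has $\E_b|(\lambda A+b)\cap A|\ge e^{-2\sigma_0}|A|$. Cauchy--Schwarz gives $\E\,\phi((b-b')/\lambda)\ge e^{-4\sigma_0}$. Hence $|P(5\sigma_0)|\ge e^{-5\sigma_0}n^\eps\ge n^{\eps/2}$.

Let $\sigma$ run through $k\sigma_0,Wk\sigma_0,W^2k\sigma_0,\dots$, and put
\[
h=\log|P(\sigma)|,\qquad d=\min(h,\log p-h)/L.
\]
While $\sigma\le\frac\eps2\log n$, we have $\frac\eps2\log n\le h\le2\log n$ and $\log p-h\ge\frac\eps2\log p$. So within $O(L\log(1/\eps))$ steps we find a $\sigma$ with
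\[
|P(W\sigma)|\le e^d|P(\sigma)|,\qquad W\sigma\le k^{-1}\log n\le d .
\]
Note also that $\log(2+h)\le d$, since $\log n\ge\eps^{-20}$.

By \eqref{pos}, a proportion $e^{-3\sigma}$ of the pairs from $P(\sigma)$ have their difference in $P(3\sigma)$. The Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.29]{TV} and Ruzsa's inequalities give $B\subset P(\sigma)$ with $|B|\ge e^{h-O(d)}$ and $|B\pm B|\le e^{O(d)}|B|$. Let $u,u'$ be independent and uniform on $B$, and put $X=\widetilde u$ and $v=u-u'$. Then $\|1\|_X\ll d$ and $\HH(X)=h+O(d)$, which gives the claims about $\room(X)$. Define
\[
S(\kappa)=\{\lambda\in\F_p:\ \E\,\phi(\lambda v)\ge e^{-\kappa}\}.
\]

\emph{The sets $S(\kappa)$.} If $\kappa\le\frac\eps{10}\log n$, then $\Pr(v=0)<e^{-\kappa-1}$. So each $\lambda\in S(\kappa)$ maps a nonzero element of $B-B$ into $P(\kappa+1)$, and $|S(\kappa)|\le n^4$.

Now let $1\le\kappa\le W\sigma/4$. Call nonzero $\lambda,\lambda'\in S(\kappa)$ \emph{linked} if $\E\,\phi(\lambda v-\lambda'v')\ge e^{-3\kappa}$, where $v'$ is an independent copy of $v$. By \eqref{pos}, a pairwise unlinked set has at most $e^{3\kappa}$ elements.

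If $\lambda,\lambda'$ are linked, then $\lambda v-\lambda'v'$ lies in $P(4\kappa)$ with probability at least $e^{-4\kappa}$. It therefore takes some value with probability at least $e^{-O(d)}/|B|$. So $\lambda B$ meets a translate of $\lambda'B$ in at least $e^{-O(d)}|B|$ points. The symmetrized uniform measure on this intersection is within $O(d)$ of both $\lambda X$ and $\lambda'X$.

Thus $S(\kappa)\setminus\{0\}$ splits into at most $e^{3\kappa}$ \emph{classes}, in each of which all ratios have cost $O(d)$. Lemma \ref{sp} now gives $|S(\kappa)|\le e^{O(d)}$.

\emph{Dependence.} Let $\Lambda'\subset S(7\sigma)$, and let $\theta=\sum_{i\le m}(\lambda_i-\lambda_i')$ with independent uniform terms from $\Lambda'$. Apply \eqref{pos} for each fixed $v$, and then Jensen's inequality. This gives $\E\,\phi(\theta v)\ge e^{-14m\sigma}$, so $\theta\in S(21m\sigma)$ with probability at least $e^{-21m\sigma}$.

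The most likely value of $\theta$ is $0$. Our two bounds on $S(\kappa)$ give $|S(21m\sigma)|\le n^{\eps m/20}$ in cases (a) and (b) respectively. Hence $S=S(7\sigma)\setminus\{0\}$ is $m$-dependent.

\emph{The set $G$.} Take independent copies $\ell_1,\dots,\ell_k$ of $\ell$. Let $A^*$ consist of the $x\in A$ whose successive images $\ell_1(x),\ell_2\ell_1(x),\dots$ all lie in $A$. By \eqref{deg}, each $x\in A$ lies in $A^*$ with probability at least $e^{-2\sigma}$. So $\E|(A^*+u)\cap A|\ge e^{-3\sigma}|A|$, and Cauchy--Schwarz gives
\[
\E|A^*\cap(A^*+v)|\ge e^{-6\sigma}|A|.
\]
With probability at least $e^{-7\sigma}$, the path therefore has $\E_v|A^*\cap(A^*+v)|\ge e^{-7\sigma}|A|$. In that case $1$ and all partial products of its slopes lie in $S$.

Let $\mathcal T$ be the symmetric matrix, indexed by $S$, of the probabilities that the slope of $\ell$ equals $g'/g$. We have shown that $\|\mathcal T\|^k|S|^{1/2}\ge e^{-7\sigma}$, so $\|\mathcal T\|\ge n^{-3/k}$. Put $\beta=n^{-6/k}/4$.

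Some nonempty $G\subset S$ has all row sums of $\mathcal T|_{G\times G}$ at least $\beta$. Otherwise, deleting deficient rows one at a time would bound $\mathcal T$ entrywise by $\mathcal U+\mathcal U^t$, where $\mathcal U$ has row sums below $\beta$ and column sums at most $1$. This would give $\|\mathcal T\|<2\sqrt\beta$.

Consequently a proportion $\beta/2$ of the $\lambda\in\Lambda_0$ have $|G\cap\lambda G|\ge\beta|G|/2$. For a suitable $g\in G$, a proportion $\beta/2$ of these have $\lambda g\in G$. They form an $m$-dependent set. Apply Lemma \ref{restrict} to this set, with $a=0$, $\Omega=\F_p^*$, $\mathcal G=G$ and $Y_\omega=\omega X$. For $\mathcal A_\lambda$ take the largest intersection of $G\cap\lambda^{-1}G$ with a class of $S$. Multiplying $d$ by a constant completes the proof.
\end{proof}

\subsection{A growth lemma}

The next lemma says that a polynomial with exponentially many terms can still be cheap.

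\begin{lemma}\label{growth}
Suppose $\varphi_1,\dots,\varphi_N\in\F_p^*$ have average cost at most $d$ for $X$. Let $\theta=\sum_{I\subset\{1,\dots,N\}}c_I\prod_{i\in I}\varphi_i\neq0$, with integers $|c_I|\le2^b$, where $b\ge0$ is an integer. Then
\[
\|\theta\|_X\ll(N\log N+N+b)\,d.
\]
\end{lemma}

\begin{proof}
Put $R=2(N\log N+N+b)$ and $E(Y)=N^{-1}\sum_i\|\varphi_i\|_Y$. Let $Y$ minimize $E(Y)+\dd(X,Y)/R$. Then $E(Y)\le2d$ and $\dd(X,Y)\le2dR$.

Let $Z$ be any family and $\lambda\ne0$. Minimality, dilation invariance of $E$, \eqref{move} and \eqref{mod} give
\[
E(Z\wedge\lambda Y)\ge E(Y)-\frac{\HH(Z+\lambda Y)-\HH(Z)}{2R}.
\]
By \eqref{fib}, $E(Z+\lambda Y)\le E(Z)+(\HH(Z+\lambda Y)-\HH(Z))/2R$. The same argument works with sum and meet exchanged. By induction, every sum $Z$ of dilates of $Y$, and every meet $Z$ of copies of $Y$, satisfies
\begin{equation}\label{slow}
E(Z)\le2d+|\HH(Z)-\HH(Y)|/2R .
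\end{equation}

Start from $U=Y$. Replace $U$ by $U+\varphi_iU$ once for each $i$, always choosing the cheapest unused $\varphi_i$. When $j$ indices remain, this raises the entropy by at most $(N/j)E(U)$. Then replace $U$ by $U+U$, $b$ times, each time raising the entropy by at most $2E(U)$. These coefficients total at most $R$. By \eqref{slow} and induction, $E(U)\le4d$ throughout, and finally $\HH(U)\le\HH(Y)+4dR$. In the same way, the meet $V$ of $2^{N+b}$ copies of $Y$ has $\HH(V)\ge\HH(Y)-4dR$.

The family $U$ is a sum of $2^b$ copies of each $(\prod_{i\in I}\varphi_i)Y$. Keep $|c_I|$ of these copies, with the sign of $c_I$, and reveal all differences between the $2^{N+b}$ underlying copies of $Y$. The result is $\theta V$. Hence
\[
\HH(\theta V+Y)\le\HH(U+Y)\le\HH(U)+\|1\|_Y.
\]
So $\dd(\theta V,Y)\ll dR$. Also $\dd(V,Y)\ll dR$ by \eqref{move}. Apply the triangle inequality along $X,Y,\theta V,\theta Y,\theta X$.
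\end{proof}

\subsection{Reducing the doubling}

Put $s=2^{32}$, and let $\mathcal R$ be the list of the $s^2$ fractions $i/j$ with $1\le i,j\le s$. Lemma \ref{growth} gives $\|r\|_Y\ll\|1\|_Y$ for $r\in\mathcal R$.

For random variables write $d[U;V]=H(U'-V')-\frac12H(U)-\frac12H(V)$, where $U',V'$ are independent copies. We use the entropic Balog--Szemer\'edi--Gowers lemma \cite{T}, in the form \cite[Lemma A.2]{GGMT}. For jointly distributed $B,B'$, it states that the average of $d[(B|B+B'=z);(B'|B+B'=z)]$ over $z\sim B+B'$ is at most
\[
3I(B;B')+2H(B+B')-H(B)-H(B').
\]

\begin{lemma}\label{endgame}
Let $\bar\eta$ be the average of $\|r\|_Z$ over $\mathcal R$. There is a family $Z'$ with $\dd(Z,Z')\le C\bar\eta$ and $\|1\|_{Z'}\le(1-c)\bar\eta$.
\end{lemma}

\begin{proof}
If $\bar\eta=0$, take $Z'=Z$. Otherwise change the unit of entropy so that $\bar\eta=1$. Suppose that every family within distance $C$ of $Z$ has doubling greater than $1-c$. Here $C$ is large in terms of $s$, and $o(1)$ denotes a quantity tending to zero with $c$.

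By \eqref{move}, families formed from the dilates $Z,2Z,\dots,sZ$ by at most $s+1$ rounds of sums and meets are within $O(1)$ of $Z$. If $U,V$ use at most $s$ rounds, then \eqref{fib} gives
\[
2\dd(U,V)\ge\|1\|_{U+V}+\|1\|_{U\wedge V}\ge2-2c.
\]
Call a collection \emph{tight} if all its distances, including doublings, are $1+o(1)$. The $s$ dilates are tight, since their distances average $1$. By \eqref{fib}, the pairwise sums from a tight collection are again tight, and so are the pairwise meets. Thus each of the first $s$ rounds raises the entropy by $1+o(1)$ if it consists of sums, and lowers it by $1+o(1)$ if it consists of meets.

Let $h=\HH(Z)$. Take independent copies $Z_u$ indexed by $u\in\{0,1\}^s$, and condition everything on their labels. Put
\[
\Sigma=\sum_uZ_u,\qquad U_i=\sum_uu_iZ_u .
\]
Given $\Sigma$, the variable $U_i$ is a meet of two sums of $2^{s-1}$ copies of $Z$. So $H(U_i|\Sigma)=h+s-2+o(1)$.

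Now pair the indices $u$ that differ only in coordinate $i$, and reveal the sum of each pair. This reveals $\Sigma$ and every $U_j$ with $j\ne i$. It turns $U_i$ into a sum of $2^{s-1}$ copies of $Z\wedge Z$, whose entropy is again $h+s-2+o(1)$. Hence, given $\Sigma$, disjoint sets of the $U_i$ have mutual information $o(1)$.

Let $g_j$ be the entropy, given $\Sigma$, of a sum of $2^j$ distinct $U_i$. Such a sum has the form $\sum c_uZ_u$ with $0\le c_u\le s$. Replacing zero coefficients by $1$ cannot lower its unconditional entropy. So
\[
h+s-2-o(1)\le g_j\le h+s+o(1).
\]
For some $j<32$ we therefore have $g_{j+1}-g_j\le1/16+o(1)$. Let $B,B'$ be the sums of two disjoint blocks of $2^j$ of the $U_i$. Let $B_*$ be $B$ conditioned on values of the labels, $\Sigma$ and $B+B'$.

The Balog--Szemer\'edi--Gowers lemma gives $\E\,d[B_*;-B_*]\le1/8+o(1)$. Since $d[B_*;B_*]\le2d[B_*;-B_*]$, the mean doubling of $\widetilde B_*$ is at most $3/16+o(1)$. Also $\E H(B_*)=2g_j-g_{j+1}-o(1)\ge h$, while $H(Z+B)\le h+O(1)$. So $\E\,\dd(Z,\widetilde B_*)\ll1$. By Markov's inequality, some $\widetilde B_*$ is within $C$ of $Z$ and has doubling at most $1/2$. This is a contradiction.
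\end{proof}

For $J$ a power of two, put $F_J(X)=J^{-1}\sum_{r\in\mathcal R}\|r^J\|_X$.

\begin{lemma}\label{doubling}
Let $1\le K\le cJ$ and $b=\|1\|_X+KF_J(X)$. There is a family $Y$ with $\|1\|_Y\ll b/K$ and $\dd(X,Y)\ll Jb$.
\end{lemma}

\begin{proof}
For a small absolute constant $\beta$, let $Y$ minimize
\[
\Phi(Y)=\|1\|_Y+KF_J(Y)+\beta J^{-1}\dd(X,Y).
\]
Write $\eta=\|1\|_Y$ and $f=F_J(Y)$. Since $\Phi(X)\le2b$, it suffices to show that $\eta\ll f$.

Apply Lemma \ref{root} to the list $\mathcal R$, with exponent $J$. We obtain $Z$ with
\[
\E\|r\|_Z\le\eta+f,\qquad \E F_J(Z)\le f,\qquad \E\,\dd(X,Z)\le\dd(X,Y)+O(J\eta).
\]
The last bound uses $\|r^{2^j}\|_Y\ll2^j\eta$. Apply Lemma \ref{endgame} to each outcome, and call its constant $c'$. Then
\[
\Phi(Y)\le\E\,\Phi(Z')\le\Phi(Y)-\eta+\big(1-c'+O(\beta+K/J)\big)(\eta+f).
\]
If $\beta$ and $K/J$ are small, this gives $\eta\ll f$.
\end{proof}

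\subsection{Reducing the cost of the slopes}

We now bring the cost of many slopes down to the level of the doubling. Let $V$ be a family chosen at random from a finite list, and let $V'$ be an independent choice. This outer randomness is kept separate from the labels. Put
\[
\Delta(V)=\E\,\dd(V,V'),\quad \eta(V)=\E\|1\|_V,\quad V^+=V+V',\quad V^-=V\wedge V'.
\]
Iterating from left to right defines $V^w$ for a word $w$ in $\{+,-\}$. By \eqref{fib}, appending a random letter increases neither $\Delta$ nor $\eta$ on average. The mean entropy of $V^\pm$ is that of $V$, plus or minus $\Delta(V)$.

\begin{lemma}\label{concentrate}
Suppose $\Delta(V)\le D$ and $\eta(V)\le\eta$, where $0<\eta\le D$. There is a word $w$, whose length is $O(\log(2D/\eta))$ and depends only on $D/\eta$, such that $\Delta(V^w)\ll\eta$. Moreover $\E\,\dd(X,V^w)\le\E\,\dd(X,V)+O(D)$ for every $X$.
\end{lemma}

\begin{proof}
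We claim that, for any $V$ and a random word $w$ of length three,
\begin{equation}\label{contract}
\E_w\sqrt{\Delta(V^w)}\le(1-c)\sqrt{\Delta(V)}+C\sqrt{\eta(V)}.
\end{equation}
Normalize $\Delta(V)=1$, and suppose the claim fails with $c$ small and $C$ large. Then $\eta(V)=o(1)$, where $o(1)$ tends to zero with $c$ and $1/C$. By strict concavity of the square root, $\Delta(V^w)=1+o(1)$ for all words of length at most three.

Write $U\preceq U'$ if $\E\rho(U|U')=o(1)$. Take independent choices $V_1,\dots,V_4$, so that $V_i\preceq V_i$, and put
\[
P=(V_1+V_2)\wedge(V_3+V_4),\qquad Q=(V_1\wedge V_3)+(V_2\wedge V_4).
\]
The rules \eqref{rules} give $Q\preceq P$. The mean entropies of $P$ and $Q$ are both $\E\HH(V)+o(1)$, so also $P\preceq Q$. Using \eqref{rules} again,
\[
V_1\wedge V_4\preceq P\preceq Q\preceq V_2+V_3.
\]
Thus $V^-\preceq V^+$ for independent choices. Adding eight choices of $V^-$ gives $V^{-+++}\preceq V^+$. This is impossible, since the mean entropy on the left exceeds that on the right by $1+o(1)$. So \eqref{contract} holds.

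Let $\Delta_i$ be the value of $\Delta$ after $i$ random letters. Iterating \eqref{contract} gives $\E\sqrt{\Delta_i}\ll(1-c)^{i/3}\sqrt D+\sqrt\eta$. For a suitable $k\ll\log(2D/\eta)$, Markov's inequality provides a word with $\Delta_k\ll\eta$ and $\sum_{i\le k}\sqrt{\Delta_i}\ll\sqrt D$. Then $\sum_{i\le k}\Delta_i\ll D$, and \eqref{move} gives the last assertion.
\end{proof}

\begin{lemma}\label{sample}
Let $X$ be $(D,\tau)$-adapted to $\Lambda$. Let $\|1\|_X\le\eta$ with $0<\eta\le2D$, and let $a\ge0$ be an integer. Put $\tau'=(2^{a+2}D/\eta)^C(\tau+1)$. There is a family $X'$, with $\dd(X,X')\ll2^aD$, that is $(O(\eta),\tau')$-adapted to a $\tau'$-part $\Lambda'$ of $\Lambda$. Moreover
\[
\|\lambda^{2^j}\|_{X'}\ll\eta\qquad(\lambda\in\Lambda',\ j\le a).
\]
\end{lemma}

\begin{proof}
Let $G$ witness that $X$ is adapted. For $\lambda\in\Lambda$, choose $g_0,\dots,g_a$ independently and uniformly from $G\cap\lambda^{-1}G$. Put $V=g_0g_1^2\cdots g_a^{2^a}X$. Then $\dd(X,V)\le2^{a+1}D$, $\Delta(V)\le2^{a+2}D$ and $\eta(V)\le\eta$.

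Lemma \ref{concentrate} gives a word $w$ of length $k$. Keep only those $\lambda$, a proportion at least $2^{-k}$, for which $w$ is the most popular word. The family $V^w$ is a function $Y_\omega$ of $2^k$ samples $(g_0,\dots,g_a)$. The same formula defines $Y_\omega$ on $\Omega=(\F_p^*)^{(a+1)2^k}$.

By Markov's inequality and the triangle inequality, there is a set $\mathcal A_\lambda$, containing half of the possible $\omega$, on which $\dd(Y_\omega,Y_{\omega'})\ll\eta$ and $\dd(X,Y_\omega)\ll2^aD$. Its density in $\mathcal G=G^{(a+1)2^k}$ is at least $\frac12\exp(-(a+1)2^k\tau)$. Let $T_j^\lambda$ multiply the entry $g_j$ of every sample by $\lambda$. Now apply Lemma \ref{restrict}.
\end{proof}

\subsection{One relation makes the integers cheap}

Let $M$ be a large absolute integer, fixed in the next subsection. Let $m$ be large in terms of $M$, and put $Q=m^M$. For $z=(z_1,\dots,z_{2m})$ write
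\[
f_q(z)=z_1^q+\dots+z_m^q-z_{m+1}^q-\dots-z_{2m}^q .
\]
Call $z\in(\F_p^*)^{2m}$ \emph{good} if $f_1(z)=0$, while $f_q(z)\ne0$ for at least $m^2$ primes $q\in[Q,2Q]$.

\begin{lemma}\label{good}
An $m$-dependent set $\Lambda$ with $|\Lambda|\ge n^{\eps/2}\ge e^m$ contains the entries of a good tuple.
\end{lemma}

\begin{proof}
There are at least $|\Lambda|^{9m/5}$ solutions of $f_1(z)=0$ in $\Lambda^{2m}$. Fix $m^2+m$ primes in $[Q,2Q]$, and note that $2Q<p$. A solution that is not good has $f_q(z)=0$ for $m$ of these primes, which can be chosen in at most $Q^m$ ways. Fix such a choice, and consider the $m\times2m$ matrix $(z_i^q)$.

If its rank is $m$, choose $m$ independent columns and fix the other variables. The remaining variables form a nonsingular solution of $m$ equations of degree at most $2Q$. By B\'ezout's theorem there are at most $(2Q)^m$ of these.

If its rank is $j<m$, choose a nonzero $j\times j$ minor and fix its $j$ variables. Bordering the minor shows that each other variable is a root of a fixed nonzero polynomial of degree at most $2Q$.

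In all, at most $Q^{4m}|\Lambda|^m<|\Lambda|^{9m/5}$ solutions are not good.
\end{proof}

\begin{lemma}\label{integers}
Let $z$ be good and $p>2Q$. There are an integer $a\ll M\log m$ and a power of two $J\asymp M^2m^2\log m$ such that every family $Z$ satisfies $F_J(Z)\ll E(Z)/M$. Here $E(Z)$ is the average of $\|z_i^{2^j}\|_Z$ over $i\le2m$ and $j<a$. The implied constants do not depend on $M$.
\end{lemma}

\begin{proof}
Let $q$ run over $m^2$ primes witnessing that $z$ is good. As integer polynomials, $f_q\equiv f_1^q\pmod q$. Reduce the coefficients of $f_1^{q-1}$ into $[0,q)$, and call the result $k_q$. Then
\[
f_q-f_1k_q=q\,g_q,
\]
where $g_q$ has integer coefficients and degree at most $q$. The absolute values of its coefficients sum to at most $4mq^{2m}$. Evaluating at $z$ gives $1/q=g_q(z)/f_q(z)$.

Write $\sum_q1/q=u/v$ with $v=\prod_qq$. Then $u<v$ and $\gcd(u,v)=1$. In $\F_p$ we have $u/v=P(z)/R(z)$, where
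\[
R=\prod_qf_q,\qquad P=\sum_qg_q\prod_{q'\ne q}f_{q'} .
\]
Both have degree at most $2m^2Q$ and coefficient sum $\exp(O(m^2\log m))$.

Every integer $1\le N\le v^M$ can be written as
\[
N=\sum_{i=0}^Mc_iu^iv^{M-i},\qquad |c_i|\le(M+1)v.
\]
To see this, choose $c_M,\dots,c_1\in[0,v)$ in turn, making the remainder divisible by $v,\dots,v^M$, and then solve for $c_0$. The polynomial $R_N=\sum_ic_iP^iR^{M-i}$ satisfies
\[
R_N(z)=N\,(R(z)/v)^M .
\]
Its degree is at most $2Mm^2Q$, which is less than $2^a$ for some $a\ll M\log m$. Its coefficients are at most $\exp(O(Mm^2\log m))$.

Apply Lemma \ref{growth} to the $2ma$ elements $z_i^{2^j}$. If $p\nmid N$, then $R_N(z)$ has cost $O(Mm^2\log m)E(Z)$. The same bound holds for the ratio $N/N'=R_N(z)/R_{N'}(z)$ of any two such integers. Finally, let $J$ be the largest power of two with $s^J\le Q^{Mm^2}$. Since $Q^{Mm^2}\le v^M$, each $r^J$ with $r\in\mathcal R$ is such a ratio.
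\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{decrement}
There is an absolute $C_1$ such that the following holds for large $m$. Let $X$ be $(d,\tau)$-adapted to an $m$-dependent set $\Lambda$, with $d>0$. Put $\tau'=m^{C_1}(\tau+1)$, and suppose $e^{-\tau'}|\Lambda|\ge n^{\eps/2}\ge e^m$. Then some family within distance $m^{C_1}d$ of $X$ is $(d/m,\tau')$-adapted to a $\tau'$-part of $\Lambda$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{doubling} with $K=M$, using Lemma \ref{integers} and $\|1\|_Z\le2E(Z)$. We can then fix $M$ so that, for any good tuple, every $Z$ has a companion $Z'$ with
\begin{equation}\label{half}
\|1\|_{Z'}\le E(Z)/2,\qquad \dd(Z,Z')\le m^3E(Z).
\end{equation}

Let $a$ be as in Lemma \ref{integers}, and choose $k$ with $m^{10}\le2^k<2m^{10}$. Apply Lemma \ref{sample} with $a+k$ in place of $a$, and with $\eta=2d$. We obtain $X_1$, within $m^{O(1)}d$ of $X$, which is $(O(d),\tau_1)$-adapted to a $\tau_1$-part $\Lambda_1$, where $\tau_1=m^{O(1)}(\tau+1)$. The powers $\lambda^{2^j}$, for $\lambda\in\Lambda_1$ and $j\le a+k$, have cost $O(d)$.

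By Lemma \ref{good} there is a good $z\in\Lambda_1^{2m}$. Put
\[
F(Y)=\sum_{i\le2m}\sum_{j\le a+k}\|z_i^{2^j}\|_Y,\qquad \Phi(Y)=\|1\|_Y+m^{-5}F(Y)+m^{-10}\dd(X_1,Y).
\]
Let $Y$ minimize $\Phi$, and write $\eta=\|1\|_Y$. Since $\Phi(X_1)\ll d$, we have $F(Y)\ll m^5d$ and $\dd(X_1,Y)\ll m^{10}d$.

Apply Lemma \ref{root} to the elements $z_i^{2^j}$, $j<a$, with exponent $2^k$. We obtain $Z$ with
\[
\E E(Z)\le\eta+m^{-10}F(Y),\quad \E F(Z)\le F(Y),\quad \E\,\dd(X_1,Z)\le\dd(X_1,Y)+aF(Y).
\]
Now pass to $Z'$ as in \eqref{half}. This changes the last two terms of $\Phi$ by $O(m^{-1}\log m)E(Z)$. The inequality $\Phi(Y)\le\E\,\Phi(Z')$ therefore gives
\[
\eta\le\tfrac23\big(\eta+m^{-10}F(Y)\big)+am^{-10}F(Y).
\]
Hence $\eta\le d/m^2$. The family $Y$ is $(O(m^{10}d),\tau_1)$-adapted to $\Lambda_1$. One more application of Lemma \ref{sample}, with $a=0$ and doubling bound $d/m^2$, finishes the proof.
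\end{proof}

To use Lemma \ref{decrement}, we need $\room(X)$ to be much larger than $m^{C_1}d$. For small grids, the next lemma provides this cheaply.

\begin{lemma}\label{inflate}
Let $X$ be $(d,\tau)$-adapted to $\Lambda$, with $\HH(X)=h=Ld>0$ and $L$ larger than an absolute constant. Put $\tau'=L^C(\tau+1)$. There is a family $X'$, with $h/4\le\HH(X')\le Lh$, that is $(\HH(X')/L^{1+c},\tau')$-adapted to a $\tau'$-part of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\beta$ be a small absolute constant, and let $L$ be large in terms of $\beta$. Let $J$ and $K$ be the largest powers of two with $J\le\beta L$ and $K^{s^2}\le L^{1/2}$.

Apply Lemma \ref{root} to the elements $r^J$, $r\in\mathcal R$, with exponent $K$. The trivial bound $\|r^{JK}\|_X\le h$ gives $\E\|r^J\|_Z\le2d+h/K$. Hence
\[
b(Z)=\|1\|_Z+\beta KF_J(Z)\quad\text{satisfies}\quad\E\,b(Z)\le C'd,
\]
with $C'$ independent of $\beta$. Since $\E\HH(Z)=h$, some outcome has $\HH(Z)-Lb(Z)/2C'\ge h/2$. For this outcome, $h'=\HH(Z)$ lies between $h/2$ and $L^{1/2}h$, and $b(Z)\ll h'/L$. Also $Z$ is $(L^{1/2}d,\tau)$-adapted to $\Lambda$.

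Lemma \ref{doubling}, with $\beta K$ in place of $K$, gives $Y$ with
\[
\|1\|_Y\ll h'/(\beta KL),\qquad \dd(Z,Y)\ll\beta h'.
\]
So $Y$ is $(O(\beta h'),\tau)$-adapted. Lemma \ref{sample} with $a=0$ gives $X'$, within $O(\beta h')$ of $Y$, which is $(O(h'/(\beta KL)),\tau')$-adapted to a $\tau'$-part. For small $\beta$ we have $h'/2\le\HH(X')\le2h'$. As $K$ is comparable to a fixed positive power of $L$, the lemma follows.
\end{proof}

We can now prove Theorem \ref{parallel}. Suppose the forbidden lines exist. Put $k=\lceil\eps^{-C_2}\rceil$, where $C_2$ is a large absolute constant chosen below. We first arrange that
\begin{equation}\label{goal}
\room(X)\ge8m^{C_1}d,\qquad \room(X)\gg\eps^2\log n,\qquad \HH(X)\le\eps^{-O(1)}\log n .
\end{equation}

In case (ii), use Lemma \ref{start}(b) with
\[
m=\lceil(C_0/\eps)^{1/(C_1+2)}\rceil,\qquad L=m^{C_1+1}.
\]
Its condition on $\delta$ holds for $\delta=\exp(-C\eps^{-1+c})$, with $c=1/(2C_1+4)$ and $C$ large. Since $m$ is large, \eqref{goal} follows.

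In case (i), use Lemma \ref{start}(a) with $L$ a large absolute constant. Its condition on $\delta$ holds for $\delta=\eps^C$ with $C$ large. After increasing $d$ if necessary, $\HH(X)/d$ is a constant large enough for Lemma \ref{inflate}. Iterate that lemma until $\HH(X)/d\ge8m^{C_1}$.

This takes $O(\log\log m)$ steps, and the product of the successive ratios is $m^{O(1)}$. So the entropy falls by a factor of at most $m$ and rises by a factor of at most $m^{O(1)}$. Since $n\le p^{\eps^C}$, it stays below $\frac12\log p$. Again \eqref{goal} holds.

Now iterate Lemma \ref{decrement} until $d\le\eps^3\log n$. This takes $O(\log(1/\eps)/\log m)$ steps. The distances moved sum to at most $2m^{C_1}$ times the initial $d$. By \eqref{goal}, at least half the room survives.

Over the whole process $\tau+1$ is multiplied by $\eps^{-O(1)}$, with exponent independent of $C_2$. The final set of slopes is an $(\eps^{-O(1)}k^{-1}\log n)$-part of the original one. Choose $C_2$ so large that every set of slopes encountered has at least $n^{\eps/2}$ elements. Since $\log n\ge k^2$, we also have $n^{\eps/2}\ge e^m$. This justifies each use of Lemma \ref{decrement}.

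We end with a family $X$ with $\room(X)\gg\eps^2\log n$, for which $n^{\eps/2}$ slopes have cost at most $2\eps^3\log n$. Also $\log(2+\HH(X))\le\eps^3\log n$. For small $\eps$ this contradicts Lemma \ref{sp}. Theorems \ref{parallel} and \ref{main} follow. \hfill$\blacksquare$

\section{Acknowledgements}

The scheme of passing to sums and fibres, minimizing a penalized distance, and finishing with Balog--Szemer\'edi--Gowers is that of Gowers, Green, Manners and Tao \cite{GGMT}. The idea that a weakly penalized minimizer grows slowly, used in Lemma \ref{growth}, is due to Raghavan \cite{R}. That lemma is a relative of Bukh's bound for sums of dilates \cite{Bu}.

The random choice between sum and meet is Ar\i kan's polarization process \cite{A}. Lemma \ref{concentrate} is modelled on the theorems of Schlichting and of Bergman and Lenstra on almost invariant subgroups; see \cite{BL}. The sampling in Lemma \ref{sample} follows Croot and Sisask \cite{CS}. The Frobenius congruence in Lemma \ref{integers} comes from Dobrowolski's work on heights \cite{D}, which Konyagin \cite{K} first brought to bear on Gauss sums.

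\begin{thebibliography}{99}
\bibitem{ABCP} G. Amirkhanyan, A. Bush, E. Croot and C. Pryby, \emph{Sets of rich lines in general position}, J. London Math. Soc. 96 (2017).
\bibitem{A} E. Ar\i kan, \emph{Channel polarization}, IEEE Trans. Inform. Theory 55 (2009).
\bibitem{BL} G. Bergman and H. Lenstra, \emph{Subgroups close to normal subgroups}, J. Algebra 127 (1989).
\bibitem{BC} E. Borenstein and E. Croot, \emph{On rich lines in grids}, Discrete Comput. Geom. 43 (2010).
\bibitem{B05} J. Bourgain, \emph{More on the sum-product phenomenon in prime fields and its applications}, Int. J. Number Theory 1 (2005).
\bibitem{B09} J. Bourgain, \emph{Multilinear exponential sums in prime fields under optimal entropy condition on the sources}, Geom. Funct. Anal. 18 (2009), 1477--1502.
\bibitem{Bu} B. Bukh, \emph{Sums of dilates}, Combin. Probab. Comput. 17 (2008).
\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. 20 (2010).
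\bibitem{D} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979).
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.
\bibitem{K} S. V. Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. 198 (1992).
\bibitem{M} B. Murphy, \emph{Upper and lower bounds for rich lines in grids}, arXiv:1709.10438.
\bibitem{R} R. Raghavan, \emph{Improved bounds for the Freiman--Ruzsa theorem}, arXiv:2512.11217.
\bibitem{Sh} I. D. Shkredov, \emph{Some remarks on the asymmetric sum-product phenomenon}, Mosc. J. Comb. Number Theory 8 (2019).
\bibitem{T} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010).
\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
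\end{thebibliography}

\end{document}
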